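\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Fr}{\mathcal{F}}
\newcommand{\nZ}{\mathrm{nZ}}
\newcommand{\Ze}{\mathrm{Z}}
\newcommand{\fr}{\mathsf{frac}}
\newcommand{\avg}{\mathsf{avg}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\rew}{\mathsf{rew}}
\spnewtheorem{applemma}{Lemma}{\bfseries}{\itshape}
\renewcommand{\theapplemma}{\Alph{applemma}}

\title{Frequencies in Timed Automata\\ with Arbitrarily Many Clocks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\pagestyle{plain}
\maketitle

\begin{abstract}
The frequency of a run of a timed automaton is the long-run share of time it spends in accepting locations. Bertrand, Bouyer, Brihaye and Stainer computed the extremal frequencies of one-clock automata, and decided whether they are reached. We solve these problems for all timed automata, in polynomial space. More generally, deciding whether some run has its frequency in a given rational interval, possibly a single point, is PSPACE-complete. The frequencies of non-Zeno runs form a computable finite union of intervals. In particular, emptiness with positive frequency is decidable for any number of clocks.
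\end{abstract}

\section{Introduction}

Timed automata~\cite{AD94} describe real-time systems by means of finitely many locations and real-valued clocks. Their qualitative properties are decided on the region graph, which forgets the exact clock values. Quantitative properties of infinite runs are more delicate. Two clocks may be forced to drift apart, or together, forever, and the region graph does not show this.

The quantity studied here is the \emph{frequency} of Bertrand, Bouyer, Brihaye and Stainer~\cite{BBBS11}: the proportion of time that a run spends in accepting locations. Their main theorem computes the infimum and the supremum of the frequencies of a one-clock automaton, and decides whether they are reached. They give two-clock counterexamples to the lemmas behind it, and leave open even the existence of a run of positive frequency for two clocks or more.

The closest later work we know of is by Stainer~\cite{Sta12}. She computes the set of frequencies for several clocks under assumptions of strong non-Zenoness and forgetfulness. The latter notion, due to Basset and Asarin~\cite{BA11} and based on Puri's orbit graphs~\cite{Pur00}, excludes the drifts just mentioned. Both papers use the corner-point abstraction of Bouyer, Brinksma and Larsen~\cite{BBL08}, which yields optimal long-run ratios when rewards diverge, but does not tell whether an optimum is reached. For finite runs, optimal costs are computable~\cite{BBBR07}, whereas simultaneous upper and lower bounds on many costs lead to undecidability~\cite{FSSW18}.

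We remove every restriction on the automaton. The bounds of the set of frequencies, and whether they are reached, are computed in polynomial space. We also decide whether the set meets any given rational interval, and this is PSPACE-complete from two clocks on. For non-Zeno runs we describe the whole set, even for several frequencies at once. The main idea is to record the points to which the clocks converge, and the side from which they do so. For Zeno runs the difficulty is to hit an exact value in the presence of strict guards. We show that either convexity provides the value, or all the relevant weights are governed by a single counter. Finally, we observe that the other open question of~\cite{BBBS11}, non-Zeno universality with one clock, is undecidable by a result on alternating automata~\cite{OW06,PW12}. Complete proofs are in the appendix.

\section{Definitions and preliminaries}

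\subsection{Timed automata and frequencies}

We use the model of~\cite{BBBS11}. A \emph{timed automaton} $\A=(L,L_0,F,\Sigma,X,E)$ has locations $L$, initial locations $L_0$, accepting locations $F$, an alphabet $\Sigma$, clocks $X$, and edges $(\ell,g,a,X',\ell')$. The guard $g$ is a conjunction of constraints $x\sim c$ with ${\sim}\in\{<,\le,=,\ge,>\}$ and $c\in\mathbb N$. Numbers are written in binary. A \emph{state} is a pair $(\ell,v)$ with $v\in\mathbb R_+^X$, and it is initial if $\ell\in L_0$ and $v=0$. A move waits for some $\tau>0$ with $v+\tau\models g$, reads $a$, resets the clocks of $X'$ and enters $\ell'$. We call $\A$ \emph{deterministic} if it has one initial location, and distinct edges with the same source and letter have disjoint guards.

A \emph{run} is an infinite sequence of moves from an initial state. It takes its edges at dates $0<t_1<t_2<\cdots$, and is \emph{Zeno} if these dates are bounded. Let $\chi(t)$ be $1$ if the location at date $t$ is in $F$, and $0$ otherwise, and let $\avg(t)=\frac1t\int_0^t\chi$.

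\begin{definition}
The \emph{frequency} of a run is $\limsup_k\avg(t_k)$. The sets of frequencies of all runs, of non-Zeno runs and of Zeno runs are written $\Fr_\A$, $\Fr^{\nZ}_\A$ and $\Fr^{\Ze}_\A$.
\end{definition}

A Zeno run of duration $T$ that spends time $C$ in $F$ has frequency $C/T$.

\begin{example}\label{ex:drift}
The following automaton comes from~\cite{BBBS11}. It has $L_0=\{\ell_0\}$, $F=\{\ell_1\}$ and the edges
\[
\ell_0\xrightarrow{0<x<1,\ y:=0}\ell_1,\qquad
\ell_1\xrightarrow{x>1,\ x:=0}\ell_2,\qquad
\ell_2\xrightarrow{y=1,\ y:=0}\ell_1 .
\]
Each round lasts one time unit, and the time spent in $\ell_1$ increases from round to round. Hence $\Fr_\A=(0,1]$, although the corner-point abstraction has a run of ratio $0$.
\end{example}

\begin{example}
Take $L_0=F=\{\ell_0\}$ and the edges
\[
\ell_0\xrightarrow{x=1,\ x:=0}\ell_1,\quad
\ell_1\xrightarrow{x=2,\ x:=0}\ell_1,\quad
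\ell_1\xrightarrow{x=2}\ell_2,\quad
\ell_2\xrightarrow{x<3}\ell_2 .
\]
Then $\Fr^{\Ze}_\A=\bigcup_{k\ge1}[\frac1{2k+2},\frac1{2k+1})$ has infinitely many connected components.
\end{example}

\subsection{Regions and retimings}

We add two clocks to $\A$, which changes no frequency. The clock $x_0$ is reset by every edge, and every guard requires $x_0>0$. The clock $x_1$ is neither reset nor tested. Let $n$ be the resulting number of clocks and $M$ the largest constant. A \emph{fragment} is a finite sequence of delays and edges, starting from any state. Fragments can be concatenated freely, because $x_0$ forbids two edges at the same date.

The \emph{truncated integer part} of $x$ is $\min(\lfloor v(x)\rfloor,M+1)$. States with the same location, truncated integer parts and fractional parts have the same behaviours, and we identify them. The \emph{region} of a state consists of its location, its truncated integer parts, and the order, with equalities, of $0$ and all the numbers $\fr(v(x))$. A region is \emph{thin} if some clock is an integer, and \emph{open} otherwise. The region graph has three kinds of steps:
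\begin{itemize}
\item an \emph{opening} step lets time pass from a thin region to the next open one;
\item a \emph{crossing} step lets time pass from an open region to the next thin one;
\item an \emph{edge} step takes an edge of $\A$.
\end{itemize}
As usual~\cite{AD94}, this graph has exponential size, and a step leaving a region can be performed from each of its states.

A \emph{retiming} is an increasing bijection $h$ of $\mathbb R$ with $h(0)=0$ and $h(t+1)=h(t)+1$. For every integer $c$, we have $t-t'\sim c$ if and only if $h(t)-h(t')\sim c$. We let $h$ send a state $(\ell,v)$ at date $t$ to the state at date $h(t)$ in which $x$ has value $h(t)-h(t-v(x))$. Then $h$ preserves regions, maps fragments to fragments, and replaces $\chi$ by $\chi\circ h^{-1}$. These maps are the timed automorphisms of~\cite{BL12}. The \emph{phase} of a date $t$ is $\fr(t)$. We shall often observe a run only at the dates of a fixed phase, an idea that goes back to digitization~\cite{HMP92}.

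\section{Set of frequencies of runs in arbitrary timed automata}

We use one finite abstraction for non-Zeno runs and another for Zeno runs. For non-Zeno runs it costs nothing to treat $d$ sets of locations $F_1,\dots,F_d$ together. In that case $\chi(t)\in\{0,1\}^d$ is the vector of their indicators. Frequencies correspond to $d=1$.

\subsection{The two abstractions}

\paragraph{The sampling graphs.}
A \emph{frame} of size $r$, where $1\le r\le n$, is a sequence
\[
0=b_0<\theta_1<b_1<\dots<\theta_r<b_r=1 .
\]
The $b_i$ are its \emph{anchors} and the $\theta_i$ its \emph{samples}. Consider a state at an integer date. The phase of a clock $x$ is $\fr(-v(x))$, that is, the phase of its last reset. If no clock phase is a sample, the \emph{type} of the state in the frame consists of the location, the truncated integer parts, and the order, with equalities, of the clock phases and the frame points. There are exponentially many types.

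\begin{definition}
The vertices of the \emph{sampling graph} $H_r$ are the types for frames of size $r$. It has an edge from $\sigma$ to $\sigma'$ with label $(u_1,\dots,u_r)$ if, in some frame, a fragment from date $0$ to date $1$ leads from type $\sigma$ to type $\sigma'$, takes no edge at any date $\theta_i$, and satisfies $\chi(\theta_i)=u_i$ for all $i$.
\end{definition}

Let $s,s'$ have the same type in the same frame. We write $s\succ s'$ if $s'$ is closer to the anchors than $s$, in the following sense. In each interval $(b_{i-1},\theta_i)$, all clock phases of $s'$ are smaller than all clock phases of $s$. In each interval $(\theta_i,b_i)$, they are all larger. Phases that lie on anchors are not constrained further.

\begin{definition}
A type $\sigma$ is \emph{reachable} if some state of type $\sigma$ is reached from an initial state at an integer date. It is \emph{stable} if it is reachable and, for some states $s\succ s'$ of type $\sigma$, a fragment of positive integer duration that contains an edge leads from $s$ to $s'$.
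\end{definition}

Let $P_\sigma$ be the convex hull of the mean labels of the simple cycles in the strongly connected component (SCC) of $\sigma$ in $H_r$. With $\mu\cdot f=\sum_i\mu_if_i$, put
\[
S_\sigma=\{\mu\cdot f \mid f\in P_\sigma,\ \mu_1,\dots,\mu_r>0,\ \mu_1+\dots+\mu_r=1\}.
\]

In Example~\ref{ex:drift}, the phase of $y$ is eventually constant and the phase of $x$ moves forward. In a stable type, the former is therefore an anchor, and the latter approaches an anchor from below. Some sample lies between them and always reads $1$. This is why $0\notin S_\sigma$.

\paragraph{The corner-point abstraction.}
The \emph{gaps} of a state are the components of $(0,1)\setminus\{\fr(v(x))\mid x\in X\}$, numbered $1,\dots,m$ from left to right. The number $m\le n+1$ depends only on the region. Over each step of the region graph we draw \emph{corner edges} between gaps, some of which are \emph{ticks}.
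\begin{itemize}
\item Over an edge step, each gap leads to the gap that contains it.
\item Over an opening step, gap $i$ leads to gap $i+1$ for $i\le m$, and gap $m$ also leads to gap $1$ by a tick.
\item Over a crossing step, gap $i$ leads to gap $i$ for $i<m$, and gap $m$ leads to gap $1$ by a tick.
\end{itemize}
These rules list the possible movements of $\fr(t-\theta)$ for a fixed $\theta$. This is the abstraction of~\cite{BBL08}, with gaps in place of vertices. For a path $\pi$ of corner edges, $\rew(\pi)$ counts its ticks and $\cost(\pi)$ counts its ticks in locations of $F$.

A region is \emph{fresh} if $x_0=0$ in it, and a path is \emph{slow} if it has no crossing step. A \emph{last delay} is an opening step, possibly followed by a crossing step. The two \emph{sides} are $F$ and $L\setminus F$.

\begin{definition}
A finite path of the region graph that starts in an initial region is \emph{terminal} if it ends in one of the following ways.
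\begin{description}
\item[(T1)] A fresh region $R$ and a last delay, where some infinite slow path from $R$ stays on one side.
\item[(T2)] A fresh region $R'$, an opening step, an edge step into a region $R$ on the other side, and a last delay, where some infinite slow path from $R$ visits both sides.
\end{description}
\end{definition}

\subsection{From $\A$ to the abstractions, and back}\label{sec:link}

\begin{lemma}[From $\A$ to $H_r$]\label{lem:to}
Along a non-Zeno run, every accumulation point of $\avg(t)$ as $t\to\infty$ lies in $S_\sigma$ for some stable type $\sigma$.
\end{lemma}

The anchors are the limits of the clock phases along a suitable sequence of integer dates, and $\mu_i=b_i-b_{i-1}$.

\begin{lemma}[From $H_r$ to $\A$]\label{lem:from}
If $\sigma$ is stable and $y\in S_\sigma$, there is a non-Zeno run along which $\avg(t)$ converges to $y$.
\end{lemma}

A retiming can stretch a small neighbourhood of $\theta_i$ over almost all of $(b_{i-1},b_i)$. This makes the samples representative, but pushes the clock phases towards the anchors. Stability is what allows the run to follow this push.

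\begin{lemma}[Zeno runs]\label{lem:zenolink}
The set of pairs $(C,T)$ of Zeno runs is the union, over all terminal paths $\gamma$, of the relative interiors of the polytopes
\[
Q_\gamma=\mathrm{conv}\{(\cost(\pi),\rew(\pi))\mid \pi\text{ is a corner path over }\gamma\}.
\]
\end{lemma}

\subsection{Set of frequencies of runs in $\A$}\label{sec:set}

A \emph{rational interval} is an interval of $[0,1]$ with rational endpoints, each of which may be included or not. Single points are allowed.

\begin{theorem}\label{th:main}
Let $\A$ be a timed automaton with any number of clocks, and let $\Fr$ be one of $\Fr_\A$, $\Fr_\A^{\nZ}$ and $\Fr_\A^{\Ze}$.
\begin{enumerate}
\item Given $\A$ and a rational interval $I$, deciding whether $\Fr\cap I\ne\emptyset$ is PSPACE-complete. It is PSPACE-hard already for deterministic two-clock automata and $I=(0,1]$.
\item If $\Fr\neq\emptyset$, then $\inf\Fr$ and $\sup\Fr$ are rational. In polynomial space, one can compute them and decide whether they are reached.
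\item The set $\Fr_\A^{\nZ}$ is a finite union of rational intervals, which can be listed using polynomial working space.
\end{enumerate}
\end{theorem}

The upper bounds come from the next two lemmas.

\begin{lemma}[non-Zeno case]\label{lem:nz}
Let $d=1$. Then $\Fr_\A^{\nZ}$ is the union of the sets $S_\sigma$ over all stable types $\sigma$. Each $S_\sigma$ is an interval. Its endpoints are the least and the greatest coordinate of the mean label of a simple cycle in the SCC of $\sigma$. An endpoint $m$ belongs to $S_\sigma$ if and only if one of these cycles has mean label $(m,\dots,m)$. Whether $\Fr_\A^{\nZ}$ meets a rational interval is decidable in PSPACE.
\end{lemma}

\begin{lemma}[Zeno case]\label{lem:z}
Whether $\Fr_\A^{\Ze}$ meets a rational interval is decidable in PSPACE. If $\Fr_\A^{\Ze}\ne\emptyset$, its infimum and supremum are fractions with at most exponential denominators.
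\end{lemma}

The hard case of Lemma~\ref{lem:z} is a single point $\lambda$. Give a corner path the weight $\cost-\lambda\,\rew$. By Lemma~\ref{lem:zenolink}, we need a terminal path over which either two weights have opposite signs, or all weights are zero. Checking the second condition involves up to $n+1$ counters that are copied and tested for equality. We show that, when the first condition fails, all these counters are affine functions of one of them, and this one can be kept small.

For several sets of locations, Lemmas~\ref{lem:to} and~\ref{lem:from} give the following.

\begin{theorem}\label{th:vec}
Given $\A$ and $F_1,\dots,F_d$, the set of vectors $\lim_{t\to\infty}\avg(t)$, over the non-Zeno runs for which the limit exists, is an effectively semialgebraic set. Deciding whether one of these vectors satisfies a given existential formula over $(\mathbb R,+,\times,<)$ is PSPACE-complete.
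\end{theorem}

\begin{remark}
This set need not be a finite union of polyhedra. Let an automaton choose a phase $\mu\in(0,1)$ once, and one of two modes in every time unit. Let $F_1$ hold the locations occupied before phase $\mu$, let $F_2$ hold those of the first mode, and let $F_3=F_1\cap F_2$. The limits are the vectors $(\mu,\nu,\mu\nu)$ with $0<\mu<1$ and $0\le\nu\le1$.
\end{remark}

\begin{remark}
Lemmas~\ref{lem:to} and~\ref{lem:from} also show that $\Fr^{\nZ}_\A$ does not change if $\limsup$ is replaced by $\liminf$, or if the limit is required to exist.
\end{remark}

\section{Emptiness and Universality Problems}\label{sec:dec}

Given a rational interval $I$, a timed word is \emph{$I$-accepted} if it is read by a run whose frequency lies in $I$. Positive frequency is the case $I=(0,1]$.

\paragraph{The emptiness problem.}
The first item of Theorem~\ref{th:main} can be restated as follows. It answers the question of~\cite{BBBS11}, for all thresholds.

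\begin{theorem}\label{th:empty}
Deciding whether a timed automaton $I$-accepts some infinite (resp.\ non-Zeno, Zeno) timed word is PSPACE-complete.
\end{theorem}

\paragraph{The universality problem.}
For deterministic automata, the restriction to one clock can again be dropped.

\begin{theorem}\label{th:det}
Deciding whether a deterministic timed automaton $I$-accepts all infinite (resp.\ non-Zeno, Zeno) timed words is PSPACE-complete. It is PSPACE-hard already for two clocks and $I=(0,1]$.
\end{theorem}

For nondeterministic one-clock automata with positive frequency, universality over Zeno words is decidable~\cite{BBBS11}, and the non-Zeno case was left open there. The answer is a short consequence of a theorem of Ouaknine and Worrell~\cite{OW06}, in the form given by Parys and Walukiewicz~\cite{PW12}.

\begin{theorem}\label{th:undec}
For one-clock timed automata with positive frequency, universality over non-Zeno timed words is undecidable, and so is universality over all infinite timed words.
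\end{theorem}

\section{Conclusion}

The set of frequencies of any timed automaton can be analysed exactly, at the same complexity as reachability. No assumption on the number of clocks, on Zenoness or on forgetfulness is needed. Stable types capture the convergence between clocks that the corner-point abstraction misses. We have not treated costs on edges, nor several simultaneous frequencies along Zeno runs. The undecidability result of~\cite{FSSW18} suggests that the latter problem behaves quite differently from Theorem~\ref{th:vec}.

\appendix
\section*{Technical appendix}

Vectors are measured in the maximum norm. We use freely that NPSPACE equals PSPACE, and that a polynomial-space algorithm may call polynomial-space subroutines.

\subsection*{Proofs for Section~\ref{sec:link}}

Given a frame, a fragment between integer dates is \emph{generic} if none of its edges is taken at a date whose phase is a sample. Its \emph{label} in the time unit $[k,k+1]$ is $(\chi(k+\theta_i))_{i\le r}$.

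\begin{applemma}\label{lem:transport}
Fix any frame of size $r$, and a type $\sigma$ of $H_r$.
\begin{enumerate}
\item If $\sigma$ is reachable, some state of type $\sigma$ in this frame is reached at an integer date.
\item A generic fragment that starts in type $\sigma$ induces a path of $H_r$ with the same labels. Every path of $H_r$ from $\sigma$ is induced by a generic fragment from any prescribed state of type $\sigma$.
\item If $\sigma$ is stable, there is an integer $D\ge1$ such that any states $s\succ s'$ of type $\sigma$ are joined by a fragment of duration $D$ that contains an edge. Moreover, $P_\sigma\ne\emptyset$.
\end{enumerate}
\end{applemma}

\begin{proof}
Every increasing bijection between two finite subsets of $(0,1)$ extends to a retiming. A retiming fixes the integer dates. At these dates it acts on a state by moving the clock phases and keeping the integer parts. So if two states have the same type in their respective frames, some retiming maps the first frame to the second and the first state to the second. This proves item~1, and it allows us to lift the edges of $H_r$ one after the other.

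Along a generic fragment, each clock phase is a clock phase of the first state or the phase of the date of an edge. Hence the states at integer dates have types, and they form a path. This proves item~2.

For item~3, the type $\sigma$ and the relation $s\succ s'$ together determine the joint order of the frame points and the clock phases of both states. So a single retiming maps the witness of stability to the given frame and pair. Finally, moving the samples slightly makes the witness generic without changing the types of its two ends. Thus $\sigma$ lies on a cycle.\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:to}]
Let $y$ be an accumulation point. Since $\|\avg(t)-\avg(\lfloor t\rfloor)\|\le1/t$ for $t\ge1$, there are integers $T_1<T_2<\cdots$ with $\avg(T_k)\to y$. Let $s_k$ be the state at date $T_k$, after the edge taken at that date if there is one.

Passing to a subsequence, assume that the phase of each clock in $s_k$ converges in $[0,1]$. Let $0=b_0<\dots<b_r=1$ list these limits together with $0$ and $1$. The phase of $x_1$ is $0$, so $r\le n$. Let $\theta_i$ be the midpoint of $(b_{i-1},b_i)$, and let $\mu_i=b_i-b_{i-1}$. Passing to a further subsequence, assume that all the $s_k$ have the same type $\sigma$ in this frame.

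Every limit is an anchor. Hence the clock phases in $(b_{i-1},\theta_i)$ tend to $b_{i-1}$, and those in $(\theta_i,b_i)$ tend to $b_i$. For large $k$ we therefore have $s_1\succ s_k$, and the run takes an edge between these two states. So $\sigma$ is stable.

Let $0<\varepsilon<\min_i\mu_i/2$ and $J_i=(b_{i-1}+\varepsilon,b_i-\varepsilon)$. Choose $j$ such that, for all $k\ge j$, the clock phases of $s_k$ are at distance less than $\varepsilon$ from their limits. For $k>j$, let
\[
g_k(\theta)=\frac1{T_k-T_j}\sum_{m=T_j}^{T_k-1}\chi(m+\theta).
\]
Replace the samples by arbitrary points $\theta'_i\in J_i$. Then $s_j$ and $s_k$ still have type $\sigma$. If the $\theta'_i$ avoid finitely many values, the fragment from $s_j$ to $s_k$ is generic, and it induces a closed walk through $\sigma$. A closed walk decomposes into simple cycles of its SCC, so
\[
(g_k(\theta'_1),\dots,g_k(\theta'_r))\in P_\sigma .
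\]
Average this over $J_1\times\dots\times J_r$. As $P_\sigma$ is convex and closed, we get a point $f\in P_\sigma$ such that $f_i$ is the mean of $g_k$ over $J_i$. Since $g_k$ takes values in $[0,1]^d$,
\[
\Bigl\|\mu\cdot f-\int_0^1g_k\Bigr\|\le2r\varepsilon .
\]
For fixed $j$, the integral tends to $y$ as $k\to\infty$. So $y$ is within $2r\varepsilon$ of the compact set $\mu\cdot P_\sigma$. Letting $\varepsilon\to0$ gives $y\in\mu\cdot P_\sigma\subseteq S_\sigma$.\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:from}]
Write $y=\mu\cdot f$, and fix a frame with $b_i-b_{i-1}=\mu_i$. Let $D$ be given by Lemma~\ref{lem:transport}.

\smallskip\noindent\emph{Claim.} Let $s$ have type $\sigma$, let $\omega$ be a closed walk through $\sigma$ with labels $u^1,\dots,u^m$, and let $\varepsilon>0$. There is a fragment of duration $D+m$ that leads from $s$ to a state of type $\sigma$, contains an edge, and in which the integral of $\chi$ over the $(D+k)$-th time unit is within $\varepsilon$ of $\mu\cdot u^k$, for $1\le k\le m$.

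\smallskip
To prove the claim, lift $\omega$ to a generic fragment from $s$. Choose $\delta>0$ such that each interval $[\theta_i-\delta,\theta_i+\delta]$ lies in $(b_{i-1},b_i)$ and contains neither a clock phase of $s$ nor the phase of an edge of this fragment. For small $\eta>0$, let $h$ be a retiming that fixes the frame and satisfies
\[
h(\theta_i-\delta)=b_{i-1}+\eta,\qquad h(\theta_i+\delta)=b_i-\eta .
\]
The image of the fragment under $h$ starts in a state $s'$ of type $\sigma$, and ends in type $\sigma$. In its $k$-th time unit, $\chi$ equals $u^k_i$ at all phases in $[b_{i-1}+\eta,b_i-\eta]$. So the integral over that unit is within $2r\eta$ of $\mu\cdot u^k$. The clock phases of $s'$ are within $\eta$ of the anchors, so $s\succ s'$ if $\eta$ is small enough. Take also $2r\eta\le\varepsilon$, and prepend the fragment of duration $D$ from $s$ to $s'$. This proves the claim.

We now combine cycles as is usual for mean-payoff conditions~\cite{ADMW09,CDEHR10}. For each $j\ge1$ there is a closed walk $\omega_j$ through $\sigma$ whose mean label is within $1/j$ of $f$. Indeed, write $f$ as a convex combination of mean labels of simple cycles, repeat these cycles many times in the corresponding proportions of length, and connect them by fixed paths. Choose integers $N_j$ with
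\[
N_j|\omega_j|\ge j\bigl((j+1)D+|\omega_{j+1}|\bigr).
\]
The run first reaches a state of type $\sigma$. Its stage $j$ is then given by the claim, applied to the current state, the walk $\omega_j^{N_j}$ and $\varepsilon=1/j$. This run has infinitely many edges and is non-Zeno.

The mean of $\chi$ over each complete copy of $\omega_j$ is within $2/j$ of $y$. At a date $t$ in stage $j+1$, the connecting fragments and the current incomplete copy have total duration at most $(j+1)D+|\omega_{j+1}|\le t/j$. The initial part has a fixed duration. Hence $\avg(t)\to y$.\qed
\end{proof}

We turn to Lemma~\ref{lem:zenolink}, which is the conjunction of the next two lemmas. An \emph{execution} of a finite path $\gamma=R_0\cdots R_m$ from an initial region is a fragment from the initial state that performs the steps of $\gamma$. It is determined by the dates $0=t_0\le\dots\le t_m$ at which it is in the successive regions. Its pair $(C,T)$ consists of its time in $F$ and its duration. The first lemma is a version of a standard property of corner points~\cite{BBBR07,BBL08}.

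\begin{applemma}\label{lem:relint}
The pairs $(C,T)$ of the executions of $\gamma$ form the relative interior of $Q_\gamma$.
\end{applemma}

\begin{proof}
The path $\gamma$ records all resets and all moments at which a clock reaches an integer. So it determines the true integer parts of the clocks. The tuples of dates of executions are thus the solutions of a system of constraints of the forms $t_j-t_i=c$ and $c<t_j-t_i<c+1$, with $c\in\mathbb Z$. This set is convex and open in its affine hull. The same holds for its linear image $K$, the set of pairs $(C,T)$.

Take an execution, and $\theta\in(0,1)$ different from the phases of all the $t_j$. The gaps containing the numbers $\fr(t_j-\theta)$ form a corner path $\pi_\theta$. It ticks over a step exactly when a date of phase $\theta$ is passed during that step. As each step lasts less than one time unit,
\[
(C,T)=\int_0^1(\cost(\pi_\theta),\rew(\pi_\theta))\,d\theta .
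\]
Hence $K\subseteq Q_\gamma$.

Conversely, every corner path $\pi$ over $\gamma$ equals $\pi_\theta$ for some execution. To see this, fix $\theta$ and build the execution step by step. A choice arises only at an opening step, when $z=\fr(t_j-\theta)$ lies in the last gap $(a,1)$. A delay in $(0,1-z)$ then avoids the tick, and a delay in $(1-z,1-a)$ produces it.

All phases in a small interval around $\theta$ induce $\pi$ too. Apply a retiming that maps this interval onto $(\eta,1-\eta)$. By the formula above, the pair of the resulting execution tends to $(\cost(\pi),\rew(\pi))$ as $\eta\to0$. So the relatively open convex set $K$ has closure $Q_\gamma$, and is therefore its relative interior.\qed
\end{proof}

\begin{applemma}\label{lem:terminal}
Zeno runs and executions of terminal paths have the same set of pairs $(C,T)$.
\end{applemma}

\begin{proof}
For a state $s=(\ell,v)$, let $\kappa(s)=1-\max_x\fr(v(x))$. If $s$ lies in a fresh region, the last delays from $s$ are exactly the delays in $(0,\kappa(s)]$. An infinite slow path from a fresh region alternates opening steps and edge steps. It can be followed from $s$ with \emph{any} sequence of positive delays of sum at most $\kappa(s)$, because no clock then reaches a new integer value.

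Consider a Zeno run of duration $T$, and let $s_k$ be its state just after the edge taken at date $t_k$. We have $T-t_k\le\kappa(s_k)$ for all large $k$. Indeed, a clock that is reset infinitely often is eventually last reset after $T-1$. Any other clock eventually has a fixed last reset date, and for large $k$ no date in $(t_k,T)$ has the same phase as that date. In particular, the path of the run is eventually slow.

If the run eventually stays on one side, take $k$ large and replace the part after $t_k$ by the single delay $T-t_k$. This is an execution of a path of the form (T1). Otherwise, take a large $k$ such that the next edge changes side. Let $\delta_1,\delta_2>0$ be the total times spent after $t_k$ on the side of $s_k$ and on the other side. From $s_k$, wait $\delta_1$, take that edge, and wait $\delta_2$. Since $\delta_1+\delta_2\le\kappa(s_k)$, this is an execution of a path of the form (T2). In both cases $(C,T)$ is unchanged.

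Conversely, in case (T1), spread the last delay over the infinite slow path. In case (T2), let $\delta_1$ and $\delta_2$ be the delays before and after the last edge. Shorten $\delta_1$ by some $\eta\in(0,\delta_1)$. The edge still leads to $R$. The value of $\kappa$ after the edge increases by $\eta$, since the largest fractional part belongs to a clock that is not reset (there is one, namely $x_1$). We may therefore follow the infinite slow path for a total time $\delta_2+\eta$. Spread $\eta$ over its visits to the side of $R'$, and $\delta_2$ over its visits to the side of $R$. This gives a Zeno run with the same pair $(C,T)$.\qed
\end{proof}

\subsection*{Proofs for Section~\ref{sec:set}}

\begin{applemma}\label{lem:pspace}
The edges of $H_r$ and the stability of a type are decidable in polynomial space. So is the question whether a given vector is the mean label of a closed walk in the SCC of $\sigma$ whose length is at most the number of vertices of $H_r$.
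\end{applemma}

\begin{proof}
For each frame point $a<1$, add a clock that is neither reset nor tested, and whose fractional part at date $t$ is $\fr(t-a)$. For stability, add such a clock also for each clock phase $a$ of the first state $s$. There are at most $4n$ clocks in total.

A date is an integer when $x_1$ is an integer, and it has phase $\theta_i$ when the clock for $\theta_i$ is an integer. At an integer date, the extended region determines the type of the current state $s'$, and whether $s\succ s'$. So the existence of an edge of $H_r$, reachability, and the existence of a witness of stability each amount to the existence of a path in the extended region graph, under conditions that can be checked step by step. Such a path can be guessed in polynomial space.

For the last question, guess a path from $\sigma$ to the walk, the walk itself, and a path back to $\sigma$. Store only the first vertex of the walk, the current vertex, the length of the walk and the sum of its labels.\qed
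\end{proof}

The mean labels in Lemma~\ref{lem:pspace} have polynomial size, and their convex hull is $P_\sigma$.

\begin{proof}[of Lemma~\ref{lem:nz}]
The frequency of a non-Zeno run is an accumulation point of $\avg(t)$, and it is the limit if there is one. So the first statement follows from Lemmas~\ref{lem:to} and~\ref{lem:from}.

The set $S_\sigma$ is a continuous image of a nonempty convex set, hence an interval. Let $m$ be the least coordinate of a point of $P_\sigma$. It is attained at the mean label of a simple cycle. We have $\mu\cdot f\ge m$, and $m$ is approached by concentrating $\mu$ on that coordinate. Since all $\mu_i$ are positive, equality holds exactly when $f=(m,\dots,m)$. As $P_\sigma\subseteq[m,1]^r$, this vector is a convex combination of mean labels of simple cycles only if it is one of them. The upper endpoint is symmetric.

By Lemma~\ref{lem:pspace}, we can enumerate the stable types and the mean labels, and so compute each $S_\sigma$ in polynomial space.\qed
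\end{proof}

For the Zeno case, let each vertex of the region graph also remember the last four steps. In the resulting graph $G$, the terminal paths are the paths from an initial vertex to a vertex in a certain set of \emph{final} vertices. Being final is decidable in polynomial space, by guessing a slow path that ends in a cycle.

The \emph{pair graph} has vertices $(R,g,g')$, where $R$ is a vertex of $G$ and $g,g'$ are gaps of $R$. Its edges are the pairs of corner edges over a common step. Let $N$ be its number of vertices, which is at most exponential. Its paths from initial to final vertices are exactly the pairs of corner paths over a common terminal path.

For $\lambda=p/q\in[0,1]$, put $w_\lambda=q\,\cost-p\,\rew$. This is an additive integer weight, of absolute value at most $q$ on each corner edge. We say that $\mathsf{Sign}(\lambda,\lambda')$ holds if some terminal path carries corner paths $\pi,\pi'$ with $w_\lambda(\pi)>0$ and $w_{\lambda'}(\pi')<0$.

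\begin{applemma}\label{lem:sign}
$\mathsf{Sign}(\lambda,\lambda')$ is decidable in polynomial space.
\end{applemma}

\begin{proof}
Let $K$ bound the two denominators, and take a witness in the pair graph. Cut it at the first visit to each vertex, and remove simple cycles from each piece until the piece is simple. The remaining path has length at most $N^2$ and visits the same vertices. So the removed cycles can be reinserted with arbitrary multiplicities. They have at most $(2NK+1)^2$ distinct pairs of weights.

With two slack variables, the two sign conditions become two linear equations in these multiplicities, and the equations have a solution in natural numbers. By~\cite{Pap81}, a solvable system of $m$ equations in $k$ natural unknowns, whose integer data are bounded by $a$ in absolute value, has a solution bounded by $k(ma)^{2m+1}$. Here $m=2$, so there is a witness of length polynomial in $N$ and $K$. We guess it step by step, keeping the two weights in binary.\qed
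\end{proof}

Fix $\lambda=p/q$. A terminal path $\gamma=R_0\cdots R_m$ of $G$ is \emph{null} if $w_\lambda(\pi)=0$ for all corner paths $\pi$ over it. A \emph{labelling} of $\gamma$ gives a number $W_j(g)$ to each gap $g$ of each $R_j$, in such a way that $W_0=0$, $W_m=0$, and
\[
W_{j+1}(g')=W_j(g)+w
\]
for every corner edge $g\to g'$ of weight $w$ over the step from $R_j$ to $R_{j+1}$. Over each step, every gap has a successor and every gap has a predecessor. So every gap lies on a corner path over the whole of $\gamma$. It follows that $\gamma$ is null if and only if it has a labelling. In that case $W_j(g)$ is the common weight of all prefixes of corner paths that end in $g$.

\begin{applemma}\label{lem:null}
Let $B=Nq$ and $\Lambda=\bigl(Nq\,(15B^4)^{n+1}\bigr)^2$. If $\mathsf{Sign}(\lambda,\lambda)$ fails, all labels of a shortest null path have absolute value at most $6B^3+\Lambda q$.
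\end{applemma}

\begin{proof}
Let $\gamma$ be a shortest null path, and suppose that some label, at position $j^*$, is too large. The argument is symmetric under a change of sign, so assume that this label is positive. Fix a corner path $\pi$ through it, and let $z_j$ be the weight of its prefix of length $j$. Then
\[
z_0=z_m=0,\qquad |z_{j+1}-z_j|\le q,\qquad z_{j^*}>6B^3+\Lambda q .
\]

\emph{Step 1: every label is an affine function of $z_j$.}
Let $\pi'$ be any corner path over $\gamma$, with prefix weights $z'_j$. The pair $(\pi,\pi')$ is a path of weight $(0,0)$ in the pair graph. Let $\mathcal C$ be the set of weights of the simple cycles that share a vertex with it. Simple paths and simple cycles have weights in $[-B,B]^2$.

The cycles can be inserted into $(\pi,\pi')$ with any multiplicities. Since $\mathsf{Sign}(\lambda,\lambda)$ fails, no combination of vectors of $\mathcal C$ with natural coefficients has one positive and one negative coordinate. In particular, $\mathcal C\subseteq Q^+\cup Q^-$, where $Q^+=[0,\infty)^2$ and $Q^-=-Q^+$.

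Take nonzero vectors $a\in\mathcal C\cap Q^+$ and $b\in\mathcal C\cap Q^-$. They must be collinear. Otherwise the segment $[a,b]$ avoids the origin, so by connectedness it leaves $Q^+\cup Q^-$. This set is closed, so the segment leaves it at some rational convex combination of $a$ and $b$. A multiple of that point is a forbidden combination.

Each prefix and each suffix of $(\pi,\pi')$ decomposes into a simple path and simple cycles whose weights are in $\mathcal C$. As $z_{j^*}>B$, the prefix up to $j^*$ provides a vector $(c,c')\in\mathcal C$ with $c>0$. The suffix provides a vector of $\mathcal C$ with a negative first coordinate. By the previous paragraph, all of $\mathcal C$ lies on the line spanned by $(c,c')$. Decomposing the prefix of length $j$ now gives $|cz'_j-c'z_j|\le2B^2$.

Let $\Phi$ be the set of functions
\[
z\mapsto\frac{c'z+e}{c},\qquad c,c',e\in\mathbb Z,\quad 1\le c\le B,\quad |c'|\le B,\quad |e|\le2B^2 .
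\]
It has at most $15B^4$ elements. Every gap lies on some $\pi'$. So for each position $j$ and gap $g$ we can choose $\varphi_{j,g}\in\Phi$ with $W_j(g)=\varphi_{j,g}(z_j)$.

\smallskip
\emph{Step 2: for large $z_j$, the labelling equations are identities.}
Consider a corner edge $g\to g'$ of weight $w$ from position $j$, and let $\delta=z_{j+1}-z_j$. The equation
\begin{equation}\label{eq:id}
\varphi_{j+1,g'}(z+\delta)=\varphi_{j,g}(z)+w
\end{equation}
holds at $z=z_j$. After clearing the two denominators it reads $Uz=V$, with integers $U,V$ such that $|V|\le4B^3+2B^2q\le6B^3$. If $z_j>6B^3$, this forces $U=V=0$. Then~\eqref{eq:id} holds for every $z$.

\smallskip
\emph{Step 3: shortening the path.}
We use the hill-cutting argument for one-counter automata~\cite{VP75}. For $0\le i\le\Lambda$, let $y_i=6B^3+iq$. Let $[\alpha_i,\beta_i]$ be the maximal interval of positions around $j^*$ on which $z_j>y_i$. Both $z_{\alpha_i}-y_i$ and $z_{\beta_i}-y_i$ lie in $\{1,\dots,q\}$. The \emph{signature} of $i$ consists of the two triples
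\[
\bigl(R_j,\ (\varphi_{j,g})_g,\ z_j-y_i\bigr),\qquad j=\alpha_i\text{ and }j=\beta_i .
\]
There are at most $\Lambda$ signatures, so two indices $i<k$ have the same one. Let $\Delta=(k-i)q$. Then $z_{\alpha_k}=z_{\alpha_i}+\Delta$ and $z_{\beta_k}=z_{\beta_i}+\Delta$, and so $\alpha_i<\alpha_k\le\beta_k<\beta_i$.

Delete from $\gamma$ the steps from $\alpha_i$ to $\alpha_k$ and those from $\beta_k$ to $\beta_i$. The result is a shorter terminal path. Keep the labels at the positions up to $\alpha_i$ and from $\beta_i$ on. At the positions $j\in[\alpha_k,\beta_k]$, use the labels $\varphi_{j,g}(z_j-\Delta)$. The two definitions agree at both junctions, because the signatures are equal. The labelling equations hold in the middle part, by~\eqref{eq:id} at $z=z_j-\Delta$. So the shorter path is null, a contradiction.\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:z}]
\emph{Open intervals.} For $\lambda<\lambda'$, the set $\Fr^{\Ze}_\A$ meets $(\lambda,\lambda')$ if and only if $\mathsf{Sign}(\lambda,\lambda')$ holds. Indeed, if a point of $Q_\gamma$ satisfies $\lambda T<C<\lambda'T$, then each of these two inequalities is satisfied by some corner path over $\gamma$. Conversely, suppose that $\gamma$ witnesses $\mathsf{Sign}(\lambda,\lambda')$. The relative interior of $Q_\gamma$ is convex, and $T>0$ on it by Lemma~\ref{lem:relint}. So the values of $C/T$ on it form an interval. This interval contains a value above $\lambda$ and a value below $\lambda'$, and thus meets $(\lambda,\lambda')$.

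\emph{Points.} A linear map commutes with taking relative interiors of convex sets. By Lemma~\ref{lem:zenolink}, we therefore have $\lambda\in\Fr^{\Ze}_\A$ if and only if, for some terminal path, $0$ is in the relative interior of the interval spanned by the weights $w_\lambda(\pi)$. This means that $\mathsf{Sign}(\lambda,\lambda)$ holds or that there is a null path. We test the first condition with Lemma~\ref{lem:sign}. If it fails, we guess a terminal path step by step, with a labelling bounded as in Lemma~\ref{lem:null}. At any time we store a bounded number of vertices and $O(n)$ integers, all of polynomial size.

A rational interval is a union of at most one open interval and two points, so the first statement is proved.

\emph{Bounds.} We have $0\le\cost\le\rew$. So, by Lemma~\ref{lem:zenolink}, $\inf\Fr^{\Ze}_\A$ is the infimum of $\cost(\pi)/\rew(\pi)$ over the corner paths $\pi$ of positive reward over terminal paths. Decompose such a $\pi$ into a simple corner path over a terminal path and simple cycles. Its ratio is at least the least ratio of a part of positive reward. Conversely, the ratio of each such part is at least the infimum. For the simple path this is clear, and for a cycle it follows by repeating the cycle in $\pi$. Hence the infimum is the least of finitely many fractions with denominators at most $N$. The supremum is symmetric.\qed
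\end{proof}

\begin{proof}[of Theorem~\ref{th:main}]
Since $\Fr_\A=\Fr^{\nZ}_\A\cup\Fr^{\Ze}_\A$, the upper bound of item~1 follows from Lemmas~\ref{lem:nz} and~\ref{lem:z}. By the same lemmas, there is an exponential number $N'$ that bounds the denominators of $\inf\Fr$, of $\sup\Fr$, and of the endpoints of all the $S_\sigma$. Enumerate in increasing order the fractions of $[0,1]$ with denominators at most $N'$. Apply item~1 to each of them, and to each open interval between two consecutive ones. This proves items~2 and~3.

For hardness, we use the following result of~\cite{FJ13}. Consider a finite automaton with one counter that starts at $0$, must stay in $[0,b]$, and is changed by adding integers $k\in[-b,b]$. With numbers in binary, reachability of a given control state is PSPACE-complete. (Interval tests on the counter can be expressed by such updates.) We adapt the two-clock encoding of~\cite{HOW12} so that all delays are positive.

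The counter value $c$ is represented by $x=0$ and $y=c+1$. A first edge, with guard $x=1$ and reset of $x$, sets up $c=0$. Let $P=2b+2$. An update by $k$ is simulated by two consecutive edges:
\[
\xrightarrow{\ y=P-k,\ \ y:=0\ }\qquad\qquad\xrightarrow{\ x=P\,\wedge\,1\le y\le b+1,\ \ x:=0\ }
\]
The first delay is $P-k-c-1>0$, and the second must be $c+k+1$. So both edges can be taken exactly when $0\le c+k\le b$, and they then produce the encoding of $c+k$. Giving each edge its own letter makes the automaton deterministic. Replace the edges that leave the target by an unguarded loop, and let the target be the only accepting location. If it is reachable, there are Zeno and non-Zeno runs of positive frequency. Otherwise no run has positive frequency.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{th:vec}]
By Lemmas~\ref{lem:to} and~\ref{lem:from}, the set of limits is the union of the $S_\sigma$ over the stable types, and each $S_\sigma$ is effectively semialgebraic. By Carath\'eodory's theorem, every point of $P_\sigma$ is a convex combination of $rd+1$ mean labels of simple cycles. Guess $\sigma$ and these labels, and check them with Lemma~\ref{lem:pspace}. It remains to decide whether there are $\mu$ and convex coefficients such that $\mu\cdot f$ satisfies the given formula. This is an existential sentence of polynomial size over the reals, and such sentences are decidable in PSPACE~\cite{Can88}. Hardness follows from the case $d=1$.\qed
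\end{proof}

\subsection*{Proofs for Section~\ref{sec:dec}}

\begin{proof}[of Theorem~\ref{th:det}]
First check on the region graph whether, from an initial state or a state reached by a move, some positive delay followed by some letter enables no edge. If so, there are both Zeno and non-Zeno words without a run, and the answer is negative. Otherwise each word has exactly one run. Universality then means that the relevant set of frequencies misses $[0,1]\setminus I$, and Theorem~\ref{th:main} applies.

For hardness, complete the automaton from the proof of Theorem~\ref{th:main} with a sink, and let the target and the sink loop on all letters. For infinite or non-Zeno words, let $F$ contain all locations except the target. For Zeno words, let $F$ contain only the sink. Every Zeno run ends up in the sink or in the target, since each simulated update lasts $P$ time units. In each case, a run of the relevant kind with frequency $0$ exists if and only if the target is reachable.\qed
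\end{proof}

\begin{proof}[of Theorem~\ref{th:undec}]
A \emph{universal} one-clock automaton $\mathcal U$ is an alternating one whose transitions use only conjunctions. Under a \emph{weak $(1,2)$ condition}, its locations have rank $1$ or $2$. It rejects a word exactly when some branch is blocked, reaches \emph{false}, or is infinite and visits rank $1$. A branch that reaches \emph{true} stops and is accepting. It is undecidable whether such an automaton accepts some non-Zeno word with strictly increasing dates~\cite[Theorem~5.2]{PW12}.

Build a one-clock automaton $\mathcal B$ that guesses and follows a branch of $\mathcal U$, and raises a permanent flag when it meets rank $1$. If the branch is blocked or reaches \emph{false}, then $\mathcal B$ moves to a sink that loops on all letters. If the branch reaches \emph{true}, then $\mathcal B$ has no move. Let $F$ consist of the sink and the flagged locations. No edge leaves $F$, so a non-Zeno run has frequency $1$ if it visits $F$, and $0$ otherwise. Thus $\mathcal B$ accepts a non-Zeno word with positive frequency exactly when $\mathcal U$ rejects it.

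Our words cannot have a letter at date $0$. To account for such words of $\mathcal U$, give $\mathcal B$ a marked copy of each letter. On a marked first letter, $\mathcal B$ simulates the transition of $\mathcal U$ for the clock value $0$ and resets its clock. Later marks are ignored. Then $\mathcal B$ accepts all non-Zeno words if and only if $\mathcal U$ accepts none.

For universality over all infinite words, add a component from~\cite{BBBS11}. It loops in a non-accepting initial location, and may reset its clock and move to an accepting location, where it loops under the guard $x\le1$. All its edges accept every letter. It accepts exactly the Zeno words with positive frequency. So the union is universal if and only if $\mathcal B$ accepts all non-Zeno words.\qed
\end{proof}

\end{document}
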